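\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\adj}{adj}

\title[Generic curved Kakeya sets via chain counting]
{Curved Kakeya sets for generic phases\\ via chain counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Liu and Xi used the polynomial method to prove that, for odd $n\ge3$ and an open dense set of H\"ormander phases in $\R^n$, curved Kakeya sets have Hausdorff dimension at least $\frac{n+1}{2}+d_n$, where $d_n>0$ and $d_3=\frac17$. We give a short, elementary and self-contained proof, which yields the larger value $d_n=\frac{n-1}{2(2n-3)}$. Thus the gain always exceeds $\frac14$, and the bound in $\R^3$ is $2+\frac13$. The same bound holds for every phase of finite contact order, whatever the order. The proof counts chains of $n$ intersecting curves in two ways.
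\end{abstract}

\maketitle

\section{Introduction}

\subsection{Curved Kakeya sets}

A H\"ormander phase function determines a family of curves in $\R^n$, each labelled by a direction. We study how small a set can be if it contains one of these curves for every direction. Throughout, $n\ge 3$, $m=n-1$, $\mathbf x=(x,t)\in\R^m\times\R$, and $B^k_r$ is the open ball of radius $r$ about $0\in\R^k$.

\begin{definition}[H\"ormander phase function]
Fix $\varepsilon_0>0$. The space $\mathbf H$ consists of the smooth real functions $\phi(\mathbf x;y)$ on $B^m_{\varepsilon_0}\times B^1_{\varepsilon_0}\times B^m_{\varepsilon_0}$ that satisfy, at every point,
\begin{itemize}
\item[$(H_1)$] $\operatorname{rank}\nabla_{\mathbf x}\nabla_y\phi(\mathbf x;y)=m$;
\item[$(H_2)$] $\det\nabla^2_{y'}\langle\nabla_{\mathbf x}\phi(\mathbf x;y'),G_0(\mathbf x;y)\rangle|_{y'=y}\ne0$, where $G_0=\bigwedge_{j=1}^m\partial_{y_j}\nabla_{\mathbf x}\phi$.
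\end{itemize}
It carries the $C^\infty$ topology.
\end{definition}

\begin{definition}[Curved Kakeya set]
Let $\phi\in\mathbf H$ and $0<\varepsilon_\phi\le\varepsilon_0$. We call $K\subset\R^n$ a curved Kakeya set associated with $(\phi,\varepsilon_\phi)$ if, for every direction $y\in B^m_{\varepsilon_\phi}$, it contains the curve
\[
\bigl\{\mathbf x\in B^m_{\varepsilon_\phi}\times B^1_{\varepsilon_\phi}:\ \nabla_y\phi(\mathbf x;y)=\nabla_y\phi(\omega,0;y)\bigr\}
\]
for some $\omega\in B^m_{\varepsilon_\phi}$.
\end{definition}

\subsection{The Hausdorff dimension for generic phases}

For odd $n$, every curved Kakeya set has Hausdorff dimension at least $\frac{n+1}2$ \cite{Wis}, and for special phases it can be compressed into a submanifold of that dimension \cite{Bou2,BG,GHI}. Guo, Liu and Xi \cite[Theorem 1.1]{GLX} showed that generic phases do better. We prove their theorem in the following stronger form.

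\begin{theorem}\label{thm generic}
Let $n\ge3$ and $d_n=\frac{n-1}{2(2n-3)}\in(\frac14,\frac13]$. There is an open dense set $\mathbf C\subset\mathbf H$ with the following property. If $\phi\in\mathbf C$ and $\varepsilon_\phi>0$ is small enough, then every curved Kakeya set $K$ associated with $(\phi,\varepsilon_\phi)$ satisfies
\begin{equation}\label{eq main}
\dim_{\mathcal H}K\ \ge\ \frac{n+1}2+d_n=\frac{n^2-2}{2n-3}.
\end{equation}
For $n=3$ this reads $\dim_{\mathcal H}K\ge2+\frac13$.
\end{theorem}

We take $\mathbf C$ to be the class of phases of \emph{finite type} (Definition \ref{def type}). The main work is the next statement.

\begin{theorem}\label{thm Kakeya}
If $\phi\in\mathbf H$ is of finite type and $\varepsilon_\phi>0$ is small enough, then \eqref{eq main} holds for every curved Kakeya set associated with $(\phi,\varepsilon_\phi)$.
\end{theorem}

A phase of contact order at most $l$ at the origin, in the sense of \cite{GLX}, is of finite type (Proposition \ref{prop contact}). For such phases \cite[Theorem 1.2]{GLX} gives the gain $\frac{n-1}{2(l+2-n)(n-1)+2}$. This is less than $\frac16$, since necessarily $l\ge n+1$, and it tends to $0$ as $l\to\infty$. So Theorem \ref{thm Kakeya} contains that result too. The parity of $n$ plays no role in our proof, but for even $n$ the universal bound $\frac{n+2}2$ of Bourgain and Guth \cite{BG} is better than \eqref{eq main}.

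\subsection{History and discussion}

Finite-order conditions on the Hessian $\nabla_y^2\phi$ along a curve go back to Bourgain \cite{Bou2}. They were developed by Dai, Gong, Guo and Zhang \cite{DGGZ} in $\R^3$ and by Guo, Liu and Xi \cite{GLX} in all dimensions, and finite type is a weakening of their condition. The proof in \cite{GLX} combines a reduction to broad norms, a multiscale polynomial partitioning algorithm, and polynomial Wolff axioms.

Several related results concern other classes of curves. Nadjimzadah \cite{Nad1} obtained the bound $2.348\ldots$, which exceeds $\frac73$, for an open class of translation-invariant phases in $\R^3$. Guo, Guth, Nadjimzadah, Shen and Zhang \cite{GGNSZ} obtained a gain over $2$ for every semi-algebraic family in $\R^3$ that has no Kakeya set inside a surface. Assuming the linear Kakeya conjecture in all dimensions, Nadjimzadah \cite{Nad2} obtained full dimension for a dense set of families of curves.

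Our argument uses no algebraic geometry, multilinear estimate or induction on scales. Here is an outline. Suppose that $N^m$ curves with separated directions are covered by $N^n/\mu$ cubes of side $1/N$, with $\mu$ curves crossing each cube at large angles. Starting from a fixed curve, pass to an intersecting curve $m$ times, and mark one cube, a \emph{pivot}, on each of the $m-1$ intermediate curves. This produces $(\mu N)^mN^{m-1}$ chains. For a phase of finite type, most choices of pivots make the chain rigid: it is essentially determined by its last curve and its pivots. Hence
\[
(\mu N)^mN^{m-1}\lesssim N^m(N^n/\mu)^{m-1},\qquad\text{so}\qquad
\mu\lesssim N^\kappa,\quad \kappa:=\frac{m(m-1)}{2m-1},
\]
and $n-\kappa$ is the right side of \eqref{eq main}.

For $n=3$ this count is close to the arguments giving $\frac73$ for lines, due to Bourgain \cite{Bou1} and Schlag \cite{Sch}, and to Sogge's Minkowski bound $\frac73$ for geodesics under chaotic curvature \cite{Sog}. Pruning an incidence relation, iterating it, and bounding a Jacobian from below is Christ's method of refinements \cite{Chr}. Katz and Tao \cite{KT} bound Kakeya sets by counting configurations that are determined by a few of their parts, and the selection of a typical angle is as in Wolff \cite{Wol}. What we add is the chain with pivots, and the observation that the heights of the pivots alone can be used to make it rigid.

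We lose a large power of the density of the set along each curve. This is harmless for Hausdorff dimension, but it means that we do not recover the maximal function and oscillatory integral estimates also proved in \cite{GLX}.

\subsection{Structure of the paper}
Section \ref{reduction} reduces Theorem \ref{thm Kakeya} to a multiplicity bound, Proposition \ref{prop mult}. Section \ref{type} defines finite type and describes the effect of a pivot. Section \ref{chains} proves the multiplicity bound. Section \ref{generic} shows that finite type is generic and follows from finite contact order.

\subsection*{Notation}
Constants $c,C>0$ depend only on $n$ and $\phi$. We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. A subscript indicates a further dependence. Given a density parameter $\lambda\in(0,1]$, we write $X\lessapprox Y$ or $X=O^*(Y)$ if $|X|\le C\lambda^{-C}Y$. A dot denotes $\partial_t$.

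\section{Standard reductions for curved Kakeya sets}\label{reduction}

\subsection{Parametrization of the curves}
Assume that
\begin{equation}\label{eq graph}
\det\nabla_x\nabla_y\phi(0;0)\neq0;
\end{equation}
this will be part of the definition of finite type. Let $U\subset\R^{2m}$ be a small ball about $z_*=(0,\nabla_y\phi(0;0))$ and $I$ a small interval about $0$, both open and of diameter less than $1$. For $z=(y,v)\in U$ and $t\in I$, the implicit function theorem gives a unique small solution $\gamma_z(t)\in\R^m$ of
\begin{equation}\label{eq curve}
\nabla_y\phi(\gamma_z(t),t;y)=v.
\end{equation}
It is smooth in $(z,t)$, with bounded derivatives. We identify $z$ with the graph of $\gamma_z$ and call it a curve of direction $y$. Let $L_z(t)$ and $H_z(t)$ be the matrices $(\partial_{y_i}\partial_{x_j}\phi)$ and $(\partial_{y_i}\partial_{y_j}\phi)$ evaluated at $(\gamma_z(t),t;y)$.

Differentiating \eqref{eq curve} in $t$ shows that $(\dot\gamma_z,1)$ is parallel to $G_0$. So $(H_2)$ says that $\dot H_z(t)$ is invertible. For small $U$ and $I$, the symmetric matrix
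\[
M_{z,t}(s)=\Bigl(\int_0^1\dot H_z\bigl(t+r(s-t)\bigr)\,dr\Bigr)^{-1}
\]
is therefore smooth in $(z,t,s)\in U\times I^2$, and
\begin{equation}\label{eq M}
H_z(s)-H_z(t)=(s-t)M_{z,t}(s)^{-1},\qquad \|M_{z,t}(s)^{\pm1}\|+\|L_z(t)^{\pm1}\|\lesssim1 .
\end{equation}

For $\Delta=(\Delta y,\Delta v)\in\R^{2m}$, consider the variation $J(t)=\partial_z\gamma_z(t)\Delta$. Differentiating \eqref{eq curve} in $z$ gives
\begin{equation}\label{eq J}
L_z(t)J(t)=\Delta v-H_z(t)\Delta y .
\end{equation}
If $J(t)=0$ and $\Delta y=0$, then $\Delta=0$. If $J(t)=\dot J(t)=0$, then $\dot H_z(t)\Delta y=0$, and again $\Delta=0$. Thus the maps $z\mapsto(\gamma_z(t),y)$ and $z\mapsto(\gamma_z(t),\dot\gamma_z(t))$ have invertible differentials. After shrinking $U$ and $I$, we have for all $z,z'\in U$ and $t\in I$
\begin{equation}\label{eq bilip}
\begin{aligned}
|z-z'|&\sim|\gamma_z(t)-\gamma_{z'}(t)|+|y-y'|\\
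&\sim|\gamma_z(t)-\gamma_{z'}(t)|+|\dot\gamma_z(t)-\dot\gamma_{z'}(t)| .
\end{aligned}
\end{equation}

\subsection{Reduction to a multiplicity bound}
Let $\delta=1/N<|I|$ be a dyadic number. A point $\p=(x,t)\in\delta\mathbb Z^n$ of height $t\in I$ is \emph{incident} to $z\in U$ if $|\gamma_z(t)-x|\le C_0\delta$. We fix $C_0$ so large that every dyadic $\delta$-cube meeting the curve $z$ has a vertex incident to $z$. A curve is incident to $O(1)$ points of each height, hence to $O(N)$ points in all.

\begin{prop}\label{prop mult}
Let $\phi$ be of finite type, and let $U$ and $I$ be small enough, depending only on $\phi$. Let $Z\subset U$ be a set of curves with pairwise $\delta$-separated directions, and let $0<\lambda\le1$, $\delta\le\rho\le1$ and $\mu\ge1$. Suppose that $\mathcal J$ is a nonempty set of incident pairs $(z,\p)$, with $z\in Z$, such that
\begin{itemize}
\item[(a)] every curve that occurs in $\mathcal J$ occurs in at least $\lambda N$ pairs;
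\item[(b)] every $(z,\p)\in\mathcal J$ has at least $\mu$ \emph{$\rho$-partners} in $\mathcal J$, meaning pairs $(z',\p)$ with $\rho\le|y-y'|<2\rho$.
\end{itemize}
Then $\mu\lessapprox(\rho N)^\kappa$, where $\kappa=\frac{m(m-1)}{2m-1}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm Kakeya}, assuming Proposition \ref{prop mult}]
If $\varepsilon_\phi$ is small, then for each $y\in B^m_{\varepsilon_\phi}$ the set $K$ contains the graph of some $\gamma_{z}$, with $z\in U$ of direction $y$, over an open interval $I_y$ with $0\in I_y\subset I$. Choose $\theta\in(0,1)$ such that $Y=\{y:|I_y|\ge\theta\}$ has outer measure at least $\theta$.

Cover $K$ by dyadic cubes of side less than $|I|/2$, and let $\mathcal Q_k$ be the set of those of side $2^{-k}$. Since $\sum_{k\ge2}k^{-2}<1$, for each $y\in Y$ there is a $k$ such that the corresponding curve meets at least $\theta k^{-2}2^k$ cubes of $\mathcal Q_k$. For the same reason, a single $k$ serves for a set of $y$ of outer measure at least $\theta k^{-2}$. Put $N=1/\delta=2^k$, take a maximal $\delta$-separated set of these $y$, and let $Z$ be the corresponding set of curves. Let $P$ be the set of vertices of the cubes in $\mathcal Q_k$, and $\mathcal I$ the set of incident pairs in $Z\times P$. With $\lambda=2^{-n-1}\theta k^{-3}$ we have
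\[
\#Z\gtrsim\lambda N^m,\qquad \#\mathcal I\ge2k\lambda N\,\#Z .
\]

Let $\mu=C\lambda^{-C}N^\kappa$, with $C$ so large that $\mu$ exceeds the bound in Proposition \ref{prop mult}. For each of the $k$ values $\rho=\delta,2\delta,\dots,\frac12$, start from a fresh copy of $\mathcal I$ and apply the following rules for as long as possible.
\begin{enumerate}
\item If a curve violates (a), delete all its remaining pairs.
\item If a pair violates (b), delete it.
\end{enumerate}
By Proposition \ref{prop mult}, every run ends with the empty set. In each run, rule (1) deletes at most $\lambda N\#Z$ pairs. Hence the set $\mathcal I'$ of pairs that are deleted by rule (2) in all $k$ runs has at least $k\lambda N\#Z$ elements.

Suppose that a point lies in $h$ pairs of $\mathcal I'$. Any two of them are $\rho$-partners for some $\rho$. Charge this couple to the one deleted first in the run for that $\rho$. Each pair is charged fewer than $\mu$ times per run, so $\binom h2\le hk\mu$ and $h\le 3k\mu$. Therefore
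\[
\#\mathcal Q_k\gtrsim\#P\ge\frac{\#\mathcal I'}{3k\mu}\gtrsim\frac{\lambda^2N^n}{\mu}\gtrsim_\theta k^{-C'}2^{k(n-\kappa)} .
\]
For $\alpha<n-\kappa$, the sum $\sum_j2^{-j\alpha}\#\mathcal Q_j$ thus has a positive lower bound independent of the cover. Hence $\dim_{\mathcal H}K\ge n-\kappa=\frac{n^2-2}{2n-3}$.
\end{proof}

\section{Finite type and pivots in $\R^n$}\label{type}

Put $D(s)=H_{z_*}(s)-H_{z_*}(0)$ and $M(s)=M_{z_*,0}(s)$. Thus $M$ is the smooth extension of $sD(s)^{-1}$ across $s=0$.

\begin{definition}[Finite type condition]\label{def type}
A phase $\phi\in\mathbf H$ is of \emph{finite type} if \eqref{eq graph} holds and, for all nonzero $(a,\xi)\in\R\times\R^m$ and all nonzero $u\in\R^m$, the function
\[
f_{a,\xi,u}(s)=as+\langle\xi,M(s)u\rangle
\]
has a nonzero Taylor series at $s=0$.
\end{definition}

Let $\phi$ be of finite type. The set $\Sigma=\{|(a,\xi)|=|u|=1\}$ is compact, so there are $l\ge1$ and $c_0>0$ with
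\begin{equation}\label{eq type}
\max_{0\le k\le l}|f_{a,\xi,u}^{(k)}(0)|\ge2c_0\qquad\text{on }\Sigma .
\end{equation}
We shrink $U$ and $I$ one last time, so that for each $(a,\xi,u)\in\Sigma$ there is a $k\le l$ with
\begin{equation}\label{eq typeU}
\bigl|\partial_s^k\bigl[a(s-t)+\langle\xi,M_{z,t}(s)u\rangle\bigr]\bigr|\ge c_0\qquad\text{for all }z\in U,\ s,t\in I.
\end{equation}

If a curve $z$ is moved slightly while its point at height $s$ is held fixed, its displacement at one height $t_+$ determines its displacement at another height $t_-$. The matrix relating the two is
\[
A_z(t_-,t_+;s)=L_z(t_-)^{-1}\bigl(H_z(s)-H_z(t_-)\bigr)\bigl(H_z(s)-H_z(t_+)\bigr)^{-1}L_z(t_+).
\]

\begin{lemma}\label{lem pin}
Let $z\in U$ and $0<\eta\le1$, let $t_-,t_+,s\in I$ be pairwise $\eta$-separated, and put $A=A_z(t_-,t_+;s)$. Then $\|A^{\pm1}\|\lesssim\eta^{-1}$, and every variation $J=\partial_z\gamma_z\Delta$ satisfies
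\[
|\Delta|\lesssim\eta^{-1}\bigl(|J(s)|+|J(t_+)|\bigr),\qquad |J(t_-)-AJ(t_+)|\lesssim\eta^{-1}|J(s)| .
\]
\end{lemma}

\begin{proof}
The bound on $A^{\pm1}$ follows from \eqref{eq M}. By \eqref{eq J},
\[
L_z(t_\pm)J(t_\pm)-L_z(s)J(s)=\bigl(H_z(s)-H_z(t_\pm)\bigr)\Delta y .
\]
Solve the equation with $t_+$ for $\Delta y$. By \eqref{eq M} and \eqref{eq J}, this bounds $\Delta y$ and then $\Delta v$. Substituting the solution in the equation with $t_-$ gives the last inequality.
\end{proof}

Finite type is used only through the next lemma. It says that a typical pivot moves a given vector out of a given hyperplane.

\begin{lemma}\label{lem turn}
Let $z\in U$ and $0<\eta\le1$, let $t_\pm\in I$ satisfy $|t_+-t_-|\ge\eta$, and let $\xi,u\in\R^m$ be nonzero. For all $s\in I$ outside a union of $l+2$ intervals of length $2\eta$, we have $|s-t_\pm|\ge\eta$ and
\[
|\langle\xi,A_z(t_-,t_+;s)u\rangle|\gtrsim\eta^{l+1}|\xi||u| .
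\]
\end{lemma}

\begin{proof}
Write $L_\pm=L_z(t_\pm)$ and $H_\pm=H_z(t_\pm)$. Splitting $H_z(s)-H_-$ as $(H_z(s)-H_+)+(H_+-H_-)$ and using \eqref{eq M}, we find
\[
(s-t_+)\langle\xi,A_z(t_-,t_+;s)u\rangle=a(s-t_+)+\langle\xi',M_{z,t_+}(s)u'\rangle=:f(s),
\]
where $a=\langle\xi,L_-^{-1}L_+u\rangle$, $\xi'=(H_+-H_-)(L_-^{-1})^{T}\xi$ and $u'=L_+u$. By \eqref{eq M}, $|\xi'|\gtrsim\eta|\xi|$ and $|u'|\sim|u|$. So \eqref{eq typeU} and homogeneity give a $k\le l$ with $|f^{(k)}|\gtrsim\eta|\xi||u|$ on all of $I$. If $s_0,\dots,s_k\in I$ are $\eta$-separated, the mean value theorem for divided differences yields
\[
\eta|\xi||u|\lesssim\Bigl|\sum_{i=0}^k\frac{f(s_i)}{\prod_{j\ne i}(s_i-s_j)}\Bigr|\lesssim\eta^{-l}\max_i|f(s_i)| .
\]
Thus, for small $c$, an $\eta$-separated subset of $\{s\in I:|f(s)|<c\eta^{l+1}|\xi||u|\}$ has at most $l$ points, and this set is covered by $l$ intervals of length $2\eta$. Add the intervals $(t_\pm-\eta,t_\pm+\eta)$ and use $|s-t_+|\le1$.
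\end{proof}

\section{Proof of Proposition \ref{prop mult} via chain counting}\label{chains}

Put $\eta=c\lambda$ with $c$ small. Since the directions are $\delta$-separated, (b) gives $\mu\lesssim(\rho N)^m$. We may therefore assume $\rho N\ge1/\eta$, as otherwise $\mu\lessapprox1$. Then $\delta\le c\rho$ and $\delta\le\eta$. Among the points incident to a given curve, $O(\eta N)$ have height in a given union of $l+2$ intervals of length $2\eta$. For small $c$, (a) then gives:
\begin{itemize}
\item[(a$'$)] every curve that occurs in $\mathcal J$ occurs in at least $\lambda N/2$ pairs whose heights avoid any prescribed $l+2$ intervals of length $2\eta$.
\end{itemize}

Fix a curve $z_0$ that occurs in $\mathcal J$. A \emph{chain} consists of curves $z_1,\dots,z_m$, \emph{joints} $\q_1,\dots,\q_m$ and \emph{pivots} $\p_1,\dots,\p_{m-1}$ such that
\begin{itemize}
\item $(z_{j-1},\q_j)$ and $(z_j,\q_j)$ are $\rho$-partners in $\mathcal J$, for $1\le j\le m$;
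\item $(z_j,\p_j)\in\mathcal J$, for $1\le j<m$.
\end{itemize}
Let $t_j$ and $s_j$ be the heights of $\q_j$ and $\p_j$, and set
\[
g_j=\gamma_{z_j}-\gamma_{z_{j-1}},\qquad u_j=\rho^{-1}\dot g_j(t_j).
\]
We have $|g_j(t_j)|\lesssim\delta\le c\rho$. So for small $c$, \eqref{eq bilip} gives $|z_j-z_{j-1}|\sim\rho$ and
\begin{equation}\label{eq g}
|u_j|\sim1,\qquad\|g_j\|_{C^2(I)}\lesssim\rho .
\end{equation}

\begin{lemma}[Many chains]\label{lem many}
There is a set $\Omega$ of chains with $\#\Omega\gtrapprox\mu^mN^{2m-1}$ such that, for each chain in $\Omega$, the heights $t_j,t_{j+1},s_j$ are pairwise $\eta$-separated for $1\le j<m$, and
\begin{equation}\label{eq det}
|\det(w_1,\dots,w_m)|\gtrapprox1 .
\end{equation}
Here $A_j=A_{z_j}(t_j,t_{j+1};s_j)$, $w_1=u_1$ and $w_j=A_1\cdots A_{j-1}u_j$.
\end{lemma}

\begin{proof}
Choose $\q_1,z_1,\dots,\q_m,z_m$ in this order, keeping $|t_{j+1}-t_j|\ge\eta$. By (a$'$) and (b) there are at least $(\mu\lambda N/2)^m$ ways to do so. These choices fix $u_1,\dots,u_m$.

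Now choose $\p_1,\dots,\p_{m-1}$ in turn. When we come to $\p_j$, the matrices $A_1,\dots,A_{j-1}$ and the vectors $w_1,\dots,w_j$ are known. Since $j<m$, there is a unit vector $\nu$ orthogonal to $w_1,\dots,w_j$. Let $\xi=(A_1\cdots A_{j-1})^T\nu$, so that $|\xi|\gtrapprox1$ by Lemma \ref{lem pin}. By Lemma \ref{lem turn} and (a$'$), at least $\lambda N/2$ choices of $\p_j$ have the required separation and satisfy
\[
\operatorname{dist}\bigl(w_{j+1},\operatorname{span}(w_1,\dots,w_j)\bigr)\ge|\langle\nu,w_{j+1}\rangle|=|\langle\xi,A_ju_{j+1}\rangle|\gtrapprox1 .
\]
The left side of \eqref{eq det} is the product of $|w_1|$ and these distances.
\end{proof}

\begin{lemma}[Rigidity]\label{lem rigid}
The number of chains in $\Omega$ with given $z_m,\p_1,\dots,\p_{m-1}$ is $O^*(\rho^{-m})$.
\end{lemma}

\begin{proof}
Let $\sigma\in(0,1)$ be a parameter. Sort these chains into $O(\sigma^{-C})$ classes, according to which cube of a $\sigma$-grid contains $(z_1,\dots,z_{m-1},t_1,\dots,t_m)$. Take two chains in one class, mark the second with tildes, and put
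\[
\Delta_j=\tilde z_j-z_j,\qquad J_j=\partial_z\gamma_{z_j}\Delta_j,\qquad\tau_j=\tilde t_j-t_j,
\]
\[
R=\sum_j|\Delta_j|+\rho\sum_j|\tau_j|,\qquad e=\delta+\sigma R .
\]
Note that $\Delta_0=\Delta_m=0$. Since $|\Delta_j|,|\tau_j|\lesssim\sigma$, the quadratic terms $|\Delta_j|^2$, $|\tau_j||\Delta_i|$ and $\rho\tau_j^2$ are all $O(e)$. We claim that $R\lessapprox e$, with constants independent of $\sigma$.

At the $j$th joint, both $g_j(t_j)$ and $\tilde g_j(\tilde t_j)$ are $O(\delta)$. Taylor's theorem and \eqref{eq g} give
\begin{align*}
\tilde g_j(\tilde t_j)-g_j(\tilde t_j)&=J_j(t_j)-J_{j-1}(t_j)+O(e),\\
g_j(\tilde t_j)-g_j(t_j)&=\rho\tau_ju_j+O(e).
\end{align*}
Adding these and writing $b_j=J_{j-1}(t_j)$, we get
\begin{equation}\label{eq joint}
b_j=\rho\tau_ju_j+J_j(t_j)+O(e)\qquad(1\le j\le m).
\end{equation}
The pivot $\p_j$ is incident to both $z_j$ and $\tilde z_j$, so $J_j(s_j)=O(e)$. Lemma \ref{lem pin} then gives
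\begin{equation}\label{eq pivot}
J_j(t_j)=A_jb_{j+1}+O^*(e),\qquad|\Delta_j|\lessapprox|b_{j+1}|+e\qquad(1\le j<m).
\end{equation}
We have $J_0=J_m=0$ and $\|A_j\|\lessapprox1$. Applying \eqref{eq joint} and \eqref{eq pivot} alternately, we obtain
\[
0=b_1=\sum_{j=1}^m\rho\tau_jw_j+O^*(e).
\]
Since $|w_j|\lessapprox1$, Cramer's rule and \eqref{eq det} show that $\rho|\tau_j|\lessapprox e$ for all $j$. Now \eqref{eq joint} and \eqref{eq pivot} give $|b_j|\lessapprox e$ for $j=m,m-1,\dots,1$ in turn, and then $|\Delta_j|\lessapprox e$. This proves the claim, say
\[
R\le C_1\lambda^{-C_1}(\delta+\sigma R),\qquad C_1\ge1.
\]

Choose $\sigma=\lambda^{C_1}/(2C_1)$. Then there are $O^*(1)$ classes, and $R\lessapprox\delta$ for any two chains in one class. Fix the first chain. As $Z$ is $\delta$-separated, each $\tilde z_j$ has $O^*(1)$ possible values. As $|\tau_j|\lessapprox\delta/\rho$, each $\tilde t_j\in\delta\mathbb Z$ has $O^*(1/\rho)$ possible values. Finally, $\tilde z_j$ and $\tilde t_j$ leave $O(1)$ possibilities for $\tilde\q_j$.
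\end{proof}

It remains to count the possible values of $z_m$ and of the pivots. Let $Z_0$ be the set of curves in $Z$ whose direction is within $2m\rho$ of that of $z_0$. Then $\#Z_0\lesssim(\rho N)^m$ and $z_m\in Z_0$. By (b), every pivot is incident to at least $\mu$ curves of $Z_0$. Each curve is incident to $O(N)$ points, so only $O((\rho N)^mN/\mu)$ points can be pivots. Lemmas \ref{lem many} and \ref{lem rigid} now give
\[
\mu^mN^{2m-1}\lessapprox\#\Omega\lessapprox(\rho N)^m\Bigl(\frac{(\rho N)^mN}{\mu}\Bigr)^{m-1}\rho^{-m}.
\]
This rearranges to $\mu^{2m-1}\lessapprox(\rho N)^{m^2-m}$, which is Proposition \ref{prop mult}. \qed

\section{Genericity and proof of Theorem \ref{thm generic}}\label{generic}

Theorem \ref{thm generic} follows from Theorem \ref{thm Kakeya} and the next proposition. We write $\mathcal S$ for the space of real symmetric $m\times m$ matrices, and note that $\{Su:S\in\mathcal S\}=\R^m$ whenever $u\ne0$.

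\begin{prop}
The set $\mathbf C$ of phases of finite type is open and dense in $\mathbf H$.
\end{prop}

\begin{proof}
Condition \eqref{eq graph} is open. Where it holds, each $M^{(k)}(0)$ is a continuous function of finitely many derivatives of $\phi$ at the origin. So \eqref{eq type} persists under small perturbations, with a smaller constant, and $\mathbf C$ is open.

For density, let $\phi\in\mathbf H$. We use a smooth cutoff $\chi(\mathbf x;y)$ that equals $1$ near the origin and has small compact support. Perturbations that are supported there and are small in $C^3$ preserve $(H_1)$ and $(H_2)$. After adding an arbitrarily small multiple of $\chi\langle x,y\rangle$, we may assume \eqref{eq graph}. Let $S_2,\dots,S_r$ be a basis of $\mathcal S$, shrink the support of $\chi$ so that $t\in I$ on it, and set
\[
M_\epsilon(s)=M(s)+\epsilon\sum_{k=2}^rs^kS_k,\qquad
\phi_\epsilon=\phi+\frac{t\chi}2\bigl\langle y,\bigl(M_\epsilon(t)^{-1}-M(t)^{-1}\bigr)y\bigr\rangle .
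\]
Then $\phi_\epsilon\to\phi$ in $\mathbf H$ as $\epsilon\to0$. Since $\nabla_y\phi_\epsilon=\nabla_y\phi$ on $\{y=0\}$, condition \eqref{eq graph} and the curve $\gamma_{z_*}$ are unchanged. Hence, near $s=0$, the matrices $D$ and $M$ of $\phi_\epsilon$ are $sM_\epsilon(s)^{-1}$ and $M_\epsilon(s)$.

The Taylor coefficients of $M_\epsilon$ of orders $2,\dots,r$ form a basis of $\mathcal S$ for all small $\epsilon\neq0$, because their determinant relative to $(S_k)$ is a monic polynomial in $\epsilon$. Suppose that $u\ne0$ and that $as+\langle\xi,M_\epsilon(s)u\rangle$ has zero Taylor series. Then $\langle\xi,Su\rangle=0$ for all $S\in\mathcal S$. So $\xi=0$, and then $a=0$. Thus $\phi_\epsilon\in\mathbf C$.
\end{proof}

Finally, we check that $\mathbf C$ contains the phases treated in \cite{GLX}. There, a phase satisfying \eqref{eq graph} has \emph{contact order at most $l$} at the origin if the vectors $(F'(0),\dots,F^{(l)}(0))$ are linearly independent as $F$ runs over $\det D$ and the distinct monomials
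\[
D_{i_1j_1}\cdots D_{i_kj_k},\qquad1\le k\le n-2,
\]
with no repeated row index and no repeated column index. Here $D_{ij}$ is identified with $D_{ji}$. Counting only $\det D$ and the case $k=1$ shows that $l\ge1+\frac{n(n-1)}2\ge n+1$.

\begin{prop}\label{prop contact}
A phase of contact order at most $l$ at the origin, for any $l$, is of finite type.
\end{prop}

\begin{proof}
Suppose that $u\neq0$ and that $f_{a,\xi,u}$ has zero Taylor series. Multiplying by the smooth function $s^{-1}\det D(s)$, we see that the same is true of
\[
a\det D(s)+\langle\xi,\adj D(s)\,u\rangle .
\]
The polynomial $S\mapsto\langle\xi,(\adj S)u\rangle$ on $\mathcal S$ is a linear combination of the above monomials with $k=n-2$. By linear independence, $a=0$ and this polynomial is zero. Hence $\langle\xi,S^{-1}u\rangle=0$ for every invertible $S\in\mathcal S$. These inverses are dense in $\mathcal S$, so $\xi=0$.
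\end{proof}

\begin{thebibliography}{GGNSZ26}

\bibitem[Bou91a]{Bou1} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. \textbf{1} (1991), 147--187.

\bibitem[Bou91b]{Bou2} J. Bourgain, \emph{$L^p$-estimates for oscillatory integrals in several variables}, Geom. Funct. Anal. \textbf{1} (1991), 321--374.

\bibitem[BG11]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011), 1239--1295.

\bibitem[Chr98]{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Int. Math. Res. Not. (1998), no. 19, 1033--1048.

\bibitem[DGGZ24]{DGGZ} S. Dai, L. Gong, S. Guo and R. Zhang, \emph{Oscillatory integral operators on manifolds and related Kakeya and Nikodym problems}, Camb. J. Math. \textbf{12} (2024).

\bibitem[GGNSZ26]{GGNSZ} S. Guo, L. Guth, A. Nadjimzadah, M. Shen and R. Zhang, \emph{Curved Kakeya problems and the projective geometry of paths}, with an appendix by T. Tao, arXiv:2607.27629.

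\bibitem[GLX25]{GLX} S. Guo, D. Liu and Y. Xi, \emph{Curved Kakeya sets for generic phases in odd dimensions}, arXiv:2508.17706.

\bibitem[GHI19]{GHI} L. Guth, J. Hickman and M. Iliopoulou, \emph{Sharp estimates for oscillatory integral operators via polynomial partitioning}, Acta Math. \textbf{223} (2019), 251--376.

\bibitem[KT02]{KT} N. H. Katz and T. Tao, \emph{New bounds for Kakeya problems}, J. Anal. Math. \textbf{87} (2002), 231--263.

\bibitem[Nad25]{Nad1} A. Nadjimzadah, \emph{New curved Kakeya estimates}, arXiv:2503.15760.

\bibitem[Nad26]{Nad2} A. Nadjimzadah, \emph{Lifting curved Kakeya sets to linear Kakeya sets}, arXiv:2609.06299.

\bibitem[Sch98]{Sch} W. Schlag, \emph{A geometric inequality with applications to the Kakeya problem in three dimensions}, Geom. Funct. Anal. \textbf{8} (1998), 606--625.

\bibitem[Sog99]{Sog} C. D. Sogge, \emph{Concerning Nikodym-type sets in 3-dimensional curved spaces}, J. Amer. Math. Soc. \textbf{12} (1999), 1--31.

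\bibitem[Wis05]{Wis} L. Wisewell, \emph{Kakeya sets of curves}, Geom. Funct. Anal. \textbf{15} (2005), 1319--1362.

\bibitem[Wol95]{Wol} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoam. \textbf{11} (1995), 651--674.

\end{thebibliography}

\end{document}
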